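\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dirac}{{D\!\!\!\!/\,}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{{\cal A}}
\newcommand{\C}{{\cal C}}
\newcommand{\e}{{\rm e}}
\newcommand{\nb}{\bar n}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}
\vspace{1cm}

\begin{center}
{\Large\bf Dualities as Universal Gates on\\[2mm] Decoherence Free Subspaces}\\[25mm]

{\sc Abstract}\\[5mm]

\begin{minipage}{15cm}
Families of oscillator codes are constructed from the kernel of a generalized
Dirac operator on a noncommutative torus with irrational flux. The members of a
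family are permuted by a subgroup of the duality group $O(N,N;\zed)$, which is
realized by Gaussian unitaries and acts on the encoded qudit, exactly, as a
dense set of gates. The codes have finite energy, and projection onto them
removes every polynomial coupling to the environment, up to corrections smaller
than any inverse power of the energy. Two oscillators suffice for a qubit.
Larger systems have transversal gates and a non-zero loss threshold at bounded
energy per oscillator. The universality holds within one code block, and it is
shown that no Gaussian gate entangles two blocks.
\end{minipage}
\end{center}

\newpage
\setcounter{page}{1}

Quantum information survives in an open system only if the environment learns
nothing about it. One way to arrange this is to store it in a decoherence free
subspace, on which the system operators in the interaction act as
scalars~\cite{dfs}, if necessary after the dynamics has been projected by
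repeated measurements~\cite{zanardi}. The stored information must also be
processed, and the two requirements tend to conflict. For harmonic oscillators
the easy operations are the Gaussian unitaries, which are generated by
Hamiltonians of degree at most two in the positions and momenta. They supply
every single qubit gate of the dual rail code~\cite{CY}, but that code can only
detect the loss of a quantum. The Gottesman-Kitaev-Preskill (GKP)
code~\cite{GKP} corrects such errors, but its Gaussian gates form only the
finite Clifford group. In finite dimensions the conflict is expressed by the
Eastin-Knill theorem and its quantitative versions~\cite{EK}, which restrict
the transversal gates that can preserve an error correcting subspace.

Song and Szabo~\cite{SS} proposed to obtain decoherence free subspaces as
kernels of generalized Dirac operators, that is, of self-adjoint operators with
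compact resolvent whose commutators with a dense set of observables are bounded.
For a system of coupled oscillators they argued that these subspaces form a
family, connected by the duality group $O(N,N;\zed)$. Their observables are
magnetic translations obeying
\be
U^i\,U^j=\e^{i\,\Omega^{ij}}\,U^j\,U^i \ , ~~ i,j=1,\dots,N \ ,
\label{torus}
\ee
which generate the noncommutative torus $\A_\Omega$. The dualities act on the
flux matrix $\Omega$ by Morita equivalences~\cite{RS}, and they include the
integer changes of basis and the shifts of $\Omega/2\pi$ by antisymmetric
integer matrices. In~\cite{SS} a duality serves to select a convenient
description of a computation, and the interaction with the environment is
required to be odd under a symmetry. It is also noted there that rational flux
is related to GKP codes.

In this letter we will show that at suitable irrational flux the dualities can
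carry out the computation themselves, and that no symmetry of the interaction is
needed. The construction depends on the dimension $d\geq2$ of the code and on a
number field of degree $2k\geq4$, which enters the estimates through a constant
$\nu>0$. The system has $k-1$ sites with $d$ oscillators on each, so
$n=(k-1)d$ oscillators in all, and $N=2kd$. We will find a flux $\Omega$, a
generalized Dirac operator $\dirac$ for $\A_\Omega$ with a $d$-dimensional
kernel, and a linear map $\Theta$ from this kernel to generalized wavefunctions
of the system. Each positive definite quadratic Hamiltonian $H$ then defines a
normalizable code
\be
\C_H=\e^{-H/2}\,\Theta\,(\ker\dirac) \ .
\label{family}
\ee
Let $J$ be the isometric encoding into the code for which $\e^{-H}$ is
proportional to the thermal state with $\nb$ quanta per oscillator. We will
prove the following.
\begin{enumerate}
\item[(i)] {\it A subgroup $\Gamma\subset O(N,N;\zed)$ acts by Gaussian
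unitaries $G_\gamma$ which are products over the sites. They permute the codes
$\C_H$, and they satisfy $G_\gamma\Theta=\Theta u_\gamma$ exactly, with unitary
matrices $u_\gamma$ whose closure contains $SU(d)$.}
\item[(ii)] {\it For every polynomial $X$ in the positions and momenta,
$J^\dagger XJ$ differs from a scalar by
$O\bigl(\nb^{1+\deg X}\exp[-\frac12k\nu\,(2\nb)^{1-1/k}]\bigr)$ as
$\nb\to\infty$. It vanishes if $X$ is odd.}
\item[(iii)] {\it Let the oscillators exchange quanta with a thermal bath
through arbitrary couplings, with loss at most $s$. A single decoder, the same
for all $\gamma$ in a given finite subset of $\Gamma$, recovers $u_\gamma\psi$
from the noisy version of $G_\gamma J\psi$ with error
$O\bigl(T^{1/2}\exp[-\frac14k\nu\,T^{1-1/k}]\bigr)$, where
$T^{-1}=O(\nb^{-1}+s)$.}
\item[(iv)] {\it For each $d$ and each bath temperature there are constants
$\nb$ and $s>0$, and an infinite sequence of fields, for which this error is
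$O(\e^{-n/2})$ for all generators of a dense gate set. The energy per oscillator
and the squeezing used by the generators remain bounded.}
\end{enumerate}

The geometric approach to quantum codes has developed considerably
since~\cite{SS}. Kernels of Dirac operators have been used to describe many
known codes~\cite{KS}. The GKP codes and their generalizations have been
formulated through Morita equivalence~\cite{CA} and through the moduli of
lattices and abelian varieties~\cite{CBF,MR}, and in all of these treatments the
lattice symmetries give Clifford gates. Other finite groups of Gaussian gates
were obtained in~\cite{DL}. The result closest to (i) is that of Roberts {\it et
al.}~\cite{RSPAH}, who realize any finite group on two oscillators by means of
automorphic forms, and prove that no normalizable state is even approximately
fixed by their squeezing stabilizers. A universal qubit gate set was obtained
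in~\cite{WXL} from rotations of a particle on the hyperbolic plane. Gates can
also be imposed on a code by adjoining a reference frame that records the group
element~\cite{frames}, which leaves their execution to the decoder. Here there is
no such register, and we will see that a fixed list of the observables in
$\A_\Omega$ reads out the logical state. We know of no earlier oscillator code
which combines a dense group of Gaussian gates with the protection in (ii) and
(iii), or with a threshold. The obstructions of~\cite{EK,RSPAH} do not apply, for
the reason stressed in~\cite{SS}: a duality need not commute with the
Hamiltonian. It takes a code of finite energy to a different member of the
family, and statement (iii) shows that one operation brings all of these members
back.

We begin with a simple example of the mechanism. Let $\phi=(1+\sqrt5)/2$, and
for $a\in\zed[\phi]$ let $a'$ be the number obtained by reversing the sign of
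$\sqrt5$. To a rapidly decreasing function $\psi$ we associate the generalized
wavefunction
\be
\sum_{a\in\zed[\phi]}\psi(a')\,\delta(x-a) \ ,
\label{comb}
\ee
which is a weighted Fibonacci quasicrystal~\cite{meyer}. A translation of $x$ by
$b\in\zed[\phi]$ amounts to a translation of $\psi$ by $b'$. Since
$(ab-a'b')/\sqrt5$ is an integer, a momentum kick $2\pi b/\sqrt5$ amounts to a
kick $2\pi b'/\sqrt5$ of $\psi$. Now $|bb'|\geq1$ for $b\neq0$. A small physical
displacement is therefore a large displacement of $\psi$, and it has almost no
matrix elements between low energy states of the dual oscillator. Moreover, a
linear transformation with entries in $\zed[\phi]$ acts on $\psi$ through its
Galois conjugate. With more than one oscillator, the conjugate of a squeezing
can be a rotation of infinite order.

To make use of this we need both positions and momenta. For
$\alpha\in\complex^n$ let
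$D(\alpha)=\exp(\alpha\cdot a^\dagger-\bar\alpha\cdot a)$ be the displacement
operator, so that
\be
D(\alpha)\,D(\alpha')=\e^{i\,\{\alpha,\alpha'\}}\,D(\alpha+\alpha') \ , ~~
\{\alpha,\alpha'\}={\rm Im}\,(\alpha\cdot\bar\alpha') \ .
\ee
Every real linear map $S$ which preserves $\{\cdot,\cdot\}$ is implemented by a
Gaussian unitary $G$, with $GD(\alpha)G^\dagger=D(S\alpha)$. Let $\zeta$ be a
primitive fifth root of unity and put $\tau=\zeta+\bar\zeta$. This is a unit,
because $\tau^2+\tau=1$. Let $\K$ be a CM field (a totally imaginary quadratic
extension of a totally real field) of degree $2k$ which contains $\zeta$, with
ring of integers $\cal O$ and discriminant $\Delta$. We assume that its inverse
different, the dual of $\cal O$ under the trace form, is generated by an element
$\delta$ with $\bar\delta=-\delta$. The smallest example is $\K=\rat(\zeta)$,
with $k=2$ and $\delta=(\bar\zeta-\zeta)/5$. From each conjugate pair of
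embeddings $\K\to\complex$ we select the one, $\sigma_m$, for which
$y_m=2\pi i\,\sigma_m(\delta)$ is positive. Each $\sigma_m(\tau)$ equals
$\phi^{-1}$ or $-\phi$, and we label $m=0,\dots,k-1$ so that
$\sigma_0(\tau)=\phi^{-1}$. The norm of $\delta$ is $|\Delta|^{-1}$, whence
\be
y_0\,y_1\cdots y_{k-1}=\nu^k \ , ~~ \nu=2\pi\,|\Delta|^{-1/2k} \ .
\label{nu}
\ee

On the lattice $\Lambda={\cal O}^d\cong\zed^N$ we define
\be
h(\lambda,\lambda')=\sum_{j=1}^d\tau_j\,\lambda_j\,\bar\lambda_j' \ , ~~
\omega(\lambda,\lambda')=\tr_{\K/\rat}\bigl(\delta\,h(\lambda,\lambda')\bigr) \ ,
\ee
where $\tau_1=\dots=\tau_{d-1}=1$ and $\tau_d=\tau$. The form $\omega$ is
alternating and integer-valued. It is unimodular, by the choice of $\delta$ and
because the $\tau_j$ are units. With $w_{mj}=y_m\,\sigma_m(\tau_j)$ we have
$\pi\omega(\lambda,\lambda')=\sum_{m,j}w_{mj}\,{\rm Im}\,
\sigma_m(\lambda_j\bar\lambda_j')$, and all $w_{0j}$ are positive. The embedding
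$\sigma_0$ will describe $d$ dual oscillators, and the embeddings with $m\geq1$
will describe the physical sites. We set
\be
\beta_j(\lambda)=\sqrt{w_{0j}}\;\sigma_0(\lambda_j) \ , ~~
\alpha_{mj}(\lambda)=\sqrt{|w_{mj}|}\times
\begin{cases}\sigma_m(\bar\lambda_j)&\mbox{if }w_{mj}>0 \ ,\\
\sigma_m(\lambda_j)&\mbox{if }w_{mj}<0 \ ,\end{cases}
\label{alphabeta}
\ee
so that
\be
\{\beta(\lambda),\beta(\lambda')\}-\{\alpha(\lambda),\alpha(\lambda')\}
=\pi\,\omega(\lambda,\lambda') \ .
\label{shift}
\ee
A non-zero algebraic integer has norm at least one in absolute value. Applying
this to a non-zero component $\lambda_j$ and using (\ref{nu}), we obtain
\be
|\beta(\lambda)|^2\,\prod_{m=1}^{k-1}|\alpha_m(\lambda)|^2\geq\nu^k
~~~\mbox{for }\lambda\neq0 \ ,
\label{norm}
\ee
where $\alpha_m\in\complex^d$ is the part of $\alpha$ on site $m$. This replaces
the inequality $|bb'|\geq1$ of the example.

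The physical observables are $U(\lambda)=D(\alpha(\lambda))$. On a basis $e_i$ of
$\Lambda$ they obey (\ref{torus}) with
$\Omega^{ij}=2\{\alpha(e_i),\alpha(e_j)\}$. By (\ref{shift}) the displacements
$D(\beta(\lambda))$ have the flux $\Omega+2\pi\omega$, so the two systems are
related by a shift duality. The flux is irrational, because the ratio of
$\{\beta(\zeta^2\lambda),\beta(\lambda)\}$ to
$\{\beta(\zeta\lambda),\beta(\lambda)\}$ is $\phi^{-1}$. To match the two
multiplication laws we need signs $\chi(\lambda)=\pm1$ with
\be
\chi(\lambda+\lambda')=(-1)^{\omega(\lambda,\lambda')}\,
\chi(\lambda)\,\chi(\lambda') \ .
\label{chi}
\ee
One solution is $\chi_0(\sum_il_ie_i)=\prod_{i<j}(-1)^{l_il_j\omega(e_i,e_j)}$.
Since five is odd, $\chi(\lambda)=\prod_{r=0}^4\chi_0(\zeta^r\lambda)$ is another,
and it is invariant under $\zeta$. It is the only invariant solution, because the
ratio of two of them is a homomorphism $\Lambda\to\{\pm1\}$ which is trivial on
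$(1-\zeta)\Lambda\supset5\Lambda$. The operators
$U'(\lambda)=\chi(\lambda)D(\beta(\lambda))$ now multiply exactly as the
$U(\lambda)$ do, and they form the dual representation of $\A_\Omega$.

The two representations are linked by a theta distribution. Complex conjugation
of wavefunctions takes $D(\beta)$ to $D(\bar\beta)$. By (\ref{shift}) and
(\ref{chi}), the operators $U(\lambda)\otimes\overline{U'(\lambda)}$ therefore
form an ordinary representation of $\Lambda$ on $n+d=N/2$ oscillators. The
unimodular form $\omega$ has a symplectic basis over $\zed$, so a Gaussian unitary
takes the generators of this representation to $\e^{i\sqrt{2\pi}\,x_l}$ and
$\e^{i\sqrt{2\pi}\,p_l}$, $l=1,\dots,N/2$, any phases being removed by a
displacement. For one oscillator, Poisson summation gives
\be
\sum_{r,r'\in\zed}\e^{ir\sqrt{2\pi}\,p}\,\e^{ir'\sqrt{2\pi}\,x}
=|\theta_1\rangle\langle\theta_1| \ , ~~
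\theta_1(x)=(2\pi)^{1/4}\sum_{r\in\zed}\delta\bigl(x-\sqrt{2\pi}\,r\bigr) \ ,
\ee
as an identity of forms on Schwartz functions. Hence there is a tempered
distribution $\theta$, fixed by all of the
$U(\lambda)\otimes\overline{U'(\lambda)}$, such that their sum is
$|\theta\rangle\langle\theta|$. Let $\Theta$ be the operator with integral kernel
$\theta$, from Schwartz functions of the dual oscillators to distributions of the
physical ones. The two properties of $\theta$ become
\be
U(\lambda)\,\Theta=\Theta\,U'(\lambda) \ , ~~
\Theta\,|\psi\rangle\langle\psi'|\,\Theta^\dagger
=\sum_{\lambda\in\Lambda}\langle\psi'|U'(\lambda)^\dagger|\psi\rangle\,U(\lambda) \ .
\label{theta}
\ee
Identities of this kind go back to Weil and Rieffel~\cite{weil}. Encodings of
oscillators into oscillators by means of GKP states were introduced
in~\cite{NGJ}, and quasicrystals have been used for a different type of code
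in~\cite{LB}.

We now select the code. Let $\hat N'=\sum_jb_j^\dagger b_j$ be the number
operator of the dual oscillators, and define
\be
\dirac=\sqrt{\hat N'}-1 \ .
\ee
This operator is self-adjoint and has compact resolvent. If $b$ is any normalized
combination of the $b_j$, then $[\dirac,b]$ takes level $l$ to level $l-1$ with
norm at most $\sqrt l\,(\sqrt l-\sqrt{l-1})\leq1$. It follows by exponentiation
that $\|[\dirac,U'(\lambda)]\|\leq2|\beta(\lambda)|$, so $\dirac$ is a generalized
Dirac operator for $\A_\Omega$. Its kernel is the first excited Landau level of the
dual system, with basis $b_j^\dagger|0\rangle$, and we identify it with
$\complex^d$. By normal ordering, the compression of $U'(\lambda)$ to the kernel is
the Hermitian matrix
\be
M(\lambda)=\chi(\lambda)\,\bigl(1-\beta\beta^\dagger\bigr)\,\e^{-|\beta|^2/2} \ ,
~~ \beta=\beta(\lambda) \ .
\label{M}
\ee
From now on $\Theta$ is restricted to $\ker\dirac$. For every $d\times d$ matrix
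$O$, eq.~(\ref{theta}) then reads
\be
\Theta\,O\,\Theta^\dagger=\sum_{\lambda\in\Lambda}\tr\bigl(O\,M(\lambda)\bigr)\,
U(\lambda) \ .
\label{basic}
\ee
All of our results will be derived from this formula. The codes (\ref{family})
consist of Schwartz functions, since $\e^{-H/2}$ has a Gaussian integral kernel.

Let $\Gamma$ be the group of $\cal O$-linear automorphisms of $\Lambda$ which
preserve $h$. Its elements are integer changes of basis which fix both $\omega$
and $\Omega$, so $\Gamma\subset SL(N,\zed)\subset O(N,N;\zed)$. They fix $\chi$ as
well, since they commute with $\zeta$ and $\chi$ is unique. An element $\gamma$
acts separately at each embedding, where it preserves $\sigma_m(h)$. Therefore
\be
\alpha(\gamma\lambda)=S_\gamma\,\alpha(\lambda) \ , ~~
\beta(\gamma\lambda)=u_\gamma\,\beta(\lambda) \ ,
\ee
where $S_\gamma$ is a direct sum of symplectic maps of the sites, and $u_\gamma$
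is unitary because $\sigma_0(h)$ is positive definite. Let $G_\gamma$ implement
$S_\gamma$. It is a product over the sites. From (\ref{M}) we have
$M(\gamma\lambda)=u_\gamma M(\lambda)u_\gamma^\dagger$, and relabelling the sum in
(\ref{basic}) gives $G_\gamma\Theta O\Theta^\dagger G_\gamma^\dagger=\Theta u_\gamma
Ou_\gamma^\dagger\Theta^\dagger$ for all $O$. Thus $G_\gamma\Theta$ and
$\Theta u_\gamma$ agree up to a phase, which we absorb into $G_\gamma$, and
\be
G_\gamma\,\Theta=\Theta\,u_\gamma \ , ~~
G_\gamma\,\e^{-H/2}\,\Theta=\e^{-G_\gamma HG_\gamma^\dagger/2}\,\Theta\,u_\gamma \ .
\label{gate}
\ee
The duality takes $\C_H$ to $\C_{G_\gamma HG_\gamma^\dagger}$, and in doing so it
applies the gate $u_\gamma$.

To see that these gates are universal, consider for each $j<d$ the two elements
of $\Gamma$ which act on $(\lambda_j,\lambda_d)$ by
\be
R_j=\begin{pmatrix}-\zeta&0\\0&1\end{pmatrix} \ , ~~
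F_j=\begin{pmatrix}\tau&\tau\\1&-\tau\end{pmatrix} \ .
\label{gens}
\ee
The relation $\tau^2+\tau=1$ shows that $F_j$ preserves $h$ and squares to one.
In the corresponding plane of $\complex^d$ the logical gates are
\be
u_{R_j}=\begin{pmatrix}-\sigma_0(\zeta)&0\\0&1\end{pmatrix} \ , ~~
u_{F_j}=\begin{pmatrix}\phi^{-1}&\phi^{-1/2}\\\phi^{-1/2}&-\phi^{-1}\end{pmatrix} \ .
\ee
On the Bloch sphere the first is a rotation of order ten about the polar axis.
The second is a half turn about an axis which is neither polar nor equatorial,
so it moves the polar axis. A proper closed subgroup of $SO(3)$ which contains a
rotation of order greater than five is cyclic, dihedral, $SO(2)$ or $O(2)$, and it
preserves the axis of that rotation. The two rotations therefore generate a dense
subgroup of $SO(3)$. Taking commutators, we find that the closure of the gate
group contains the $SU(2)$ of each plane $(j,d)$. These subgroups generate
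$SU(d)$, which proves (i). The matrices are those of Fibonacci anyons, whose
universality and Galois conjugates are well known~\cite{fib}. On a site with
$\sigma_m(\tau)=\phi^{-1}$ both generators act by passive optics. On a site with
$\sigma_m(\tau)=-\phi$, the element $R_j$ is again a phase shift, while $F_j$ acts
by
\be
(\alpha_{mj},\alpha_{md})\mapsto\bigl(-\phi\,\alpha_{mj}-\sqrt\phi\;\bar\alpha_{md}
\,,\,\sqrt\phi\;\bar\alpha_{mj}+\phi\,\alpha_{md}\bigr) \ ,
\label{squeeze}
\ee
which is a two-mode squeezing followed by a sign change. For all generators and
all fields, then, $\|S_\gamma\|\leq\phi+\sqrt\phi<3$.

The protection of the code is governed by a lattice sum, as it is for GKP
codes~\cite{MR,zheng}. Given positive numbers $T_1,\dots,T_{k-1}$, we define
\be
\mu=k\nu\,(T_1\cdots T_{k-1})^{1/k} \ , ~~
\varepsilon=2\cdot4^N\,(1+\mu)\,\e^{-\mu/2} \ ,
\label{eps}
\ee
and we will always assume that $\varepsilon\leq\frac14$, which forces $\mu>1$. We
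claim that
\be
\sum_{\lambda\neq0}\|M(\lambda)\|\,
\exp\Bigl(-\frac12\sum_mT_m\,|\alpha_m(\lambda)|^2\Bigr)\leq\varepsilon \ .
\label{sum}
\ee
Indeed, $Q=|\beta|^2+\sum_mT_m|\alpha_m|^2$ is a positive definite quadratic form
on $\Lambda$, and each term of the sum is at most $(1+Q)\,\e^{-Q/2}$, which
decreases for $Q\geq1$. By (\ref{norm}) and the inequality of arithmetic and
geometric means, $Q(\lambda)\geq\mu$ for $\lambda\neq0$. Balls of radius
$\sqrt\mu/2$ about the lattice points are thus disjoint. A comparison of volumes
shows that, for each integer $l\geq1$, at most
$(1+2\sqrt{l+1})^N\leq4^{lN}$ points satisfy $l\mu\leq Q<(l+1)\mu$. Their total
contribution is at most $4^{lN}(1+l\mu)\,\e^{-l\mu/2}\leq(\varepsilon/2)^l$, and
summing over $l$ gives (\ref{sum}).

Let $\rho$ be the thermal state with $\nb$ quanta in each oscillator, and put
$J_0=\rho^{1/2}\Theta$. We will use the Gaussian integral
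\be
\tr\bigl(\rho^{1/2}D(\alpha)\,\rho^{1/2}D(v)\bigr)=\exp\Bigl(-c\,|\alpha+v|^2
-\bigl(\nb+\tfrac12-c\bigr)\bigl(|\alpha|^2+|v|^2\bigr)\Bigr) \ , ~~
c=\sqrt{\nb(\nb+1)} \ ,
\label{gauss}
\ee
which is the characteristic function of a two-mode squeezed vacuum. From
(\ref{basic}) we have
\be
J_0^\dagger XJ_0=\sum_{\lambda\in\Lambda}
\tr\bigl(\rho^{1/2}U(\lambda)\,\rho^{1/2}X\bigr)\,M(\lambda) \ .
\label{compress}
\ee
For $X=1$ the traces are $\e^{-(\nb+1/2)|\alpha|^2}$, so that
$\|J_0^\dagger J_0-1\|\leq\varepsilon$ whenever all $T_m\leq2\nb+1$. In particular
$\Theta$ is injective, and the isometric encoding
\be
J=J_0\,(J_0^\dagger J_0)^{-1/2} ~~\mbox{satisfies}~~ \|J-J_0\|\leq\varepsilon \ .
\label{J}
\ee
Its code words have at most $2(\nb+1)$ quanta per oscillator on
average.\footnote{Let $\hat N$ be the physical number operator and put
$\e^\kappa=(2\nb+2)/(2\nb+1)$. Then $\rho\,\e^{\kappa\hat N}$ is the thermal state
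with $2\nb$ quanta, multiplied by a number less than $2^n$. Hence
$\|J^\dagger\e^{\kappa\hat N}J\|\leq2^n(1+\varepsilon)/(1-\varepsilon)\leq\e^n$.
The claim follows from Jensen's inequality and $\kappa\geq1/(2\nb+2)$.}

Now let $X$ be a polynomial of degree $r$, and take $T_m=2\nb+1$. The term
$\lambda=0$ of (\ref{compress}) is the scalar $\tr(\rho X)=O(\nb^{r/2})$.
Differentiating (\ref{gauss}) at $v=0$ shows that the other traces are
$O\bigl(\nb^{r/2}(1+Q)^{r/2}\e^{-(\nb+1/2)|\alpha|^2}\bigr)$. The same count of
lattice points, together with $\mu=O(\nb)$ and the bound on $J_0^\dagger J_0$,
gives
\be
J^\dagger XJ=\tr(\rho X)+O\bigl(\nb^{r+1}\,\e^{-\mu/2}\bigr) \ , ~~
\mu=k\nu\,(2\nb+1)^{1-1/k} \ .
\label{dfs}
\ee
Furthermore, the element $-1\in\Gamma$ acts on the system as parity, up to a phase,
and on $\ker\dirac$ as a scalar. Parity commutes with every $H$, so by
(\ref{gate}) all words of $\C_H$ have the same parity, and odd operators have no
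matrix elements between them. This proves (ii). Projection onto the code thus
removes the linear coupling of~\cite{SS} exactly. It reduces any other interaction
$\sum_lX_l\otimes B_l$ with polynomial $X_l$ to an operator on the environment
alone, up to the error in (\ref{dfs}). Unlike the symmetrization used for that
model in~\cite{SS}, the projection does not act on the environment.

The information is nevertheless visible to the algebra $\A_\Omega$. Put $X=D(v)$
in (\ref{compress}) and let $\nb\to\infty$. Since $\nb+\frac12-c$ tends to zero
from above, dominated convergence leaves only the term with $\alpha(\lambda)=-v$.
The map $\alpha$ is injective and $M(-\lambda)=M(\lambda)$, so
\be
\widetilde M(v):=\lim_{\nb\to\infty}J_0^\dagger D(v)\,J_0=
\begin{cases}M(\lambda)&\mbox{if }v=\alpha(\lambda) \ ,\\
0&\mbox{if }v\notin\alpha(\Lambda) \ .\end{cases}
\label{readout}
\ee
The limit is the same if $\rho$ is replaced by $G\rho G^\dagger$ for any fixed
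Gaussian unitary $G$. This only changes the Euclidean norm in (\ref{gauss}) and
introduces a phase that equals one at $\alpha=-v$. If $f_j$ are the coordinate
vectors of ${\cal O}^d$, then the matrices (\ref{M}) for $\lambda=0$, $f_j$,
$f_i+f_j$ and $f_i+\zeta f_j$ span all $d\times d$ matrices. In this limit the
expectation values of a fixed finite list of displacement operators therefore
determine the logical state, whichever gates have been applied.

We turn to the full evolution, in which no projection is made while the noise
acts. It is convenient to combine the damping of the code words and the noise into
one operator $A:{\cal H}_S\to{\cal H}_S\otimes{\cal H}_E$, where ${\cal H}_E$
includes a purification of the environment. We suppose that $\tr A^\dagger A=1$,
and that $A$ is a finite sum of terms $B\,\e^{-H/2}$ with $B$ bounded. For
$\xi\in\complex^n$ let $q_\xi=(\xi\cdot a^\dagger+\bar\xi\cdot a)/\sqrt2$ be a
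quadrature. Given a self-adjoint operator $q_\xi'$ on ${\cal H}_S$, which we regard
as an estimate of $q_\xi$ made after the noise, let $Y_\xi$ be the self-adjoint
generator of the unitary group
$A\mapsto\e^{itq_\xi'}A\,\e^{-itq_\xi}$ on Hilbert-Schmidt operators. Assume that
for each $\xi$ the estimate can be chosen so that
\be
\bigl\|\e^{\kappa Y_\xi}A\bigr\|_2\leq
\exp\Bigl(\kappa^2\sum_m\frac{|\xi_m|^2}{2T_m}\Bigr)
~~~\mbox{for all real }\kappa \ .
\label{resolution}
\ee
We claim that the state of the environment is then almost independent of the
logical state. Precisely,
\be
\tr_S\bigl(A\Theta\,O\,\Theta^\dagger A^\dagger\bigr)=(\tr O)\,\eta_0
+\sum_{\lambda\neq0}\tr\bigl(O\,M(\lambda)\bigr)\,\eta_\lambda \ , ~~
\sum_{\lambda\neq0}\|M(\lambda)\|\,\|\eta_\lambda\|_1\leq\varepsilon \ ,
\label{leak}
\ee
where $\eta_\lambda=\tr_S(A\,U(\lambda)A^\dagger)$, so that $\eta_0$ is a density
matrix.

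The expansion is just (\ref{basic}). It converges in trace norm, because
$(\alpha,\beta)$ runs over a lattice, $M$ decays rapidly in $\beta$, and
$\|\e^{-H/2}D(\alpha)\,\e^{-H'/2}\|_1$ decays rapidly in $\alpha$, the outer factors
having Schwartz kernels. To bound $\eta_\lambda$, write $\alpha=\alpha(\lambda)$ and
$Q_0=\sum_mT_m|\alpha_m|^2$, and choose $\xi_m=T_m\alpha_m$. Then
$D(\alpha)^\dagger q_\xi D(\alpha)=q_\xi+\sqrt2\,Q_0$. For a unitary $Z$ on
${\cal H}_E$, consider the unitary map $W:A\mapsto ZA\,D(\alpha)$ of
Hilbert-Schmidt operators. Since $Z$ commutes with $q_\xi'$, we have
$W^\dagger Y_\xi W=Y_\xi+\sqrt2\,Q_0$. Consequently
\be
\bigl|\tr(Z\eta_\lambda)\bigr|=\bigl|\langle A,WA\rangle\bigr|
=\e^{-\sqrt2\,\kappa Q_0}\,
\bigl|\langle\e^{\kappa Y_\xi}A\,,\,W\e^{-\kappa Y_\xi}A\rangle\bigr|
\leq\e^{(\kappa^2-\sqrt2\,\kappa)\,Q_0} \ .
\ee
Taking $\kappa=1/\sqrt2$ and the supremum over $Z$ gives
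$\|\eta_\lambda\|_1\leq\e^{-Q_0/2}$, and (\ref{leak}) follows from (\ref{sum}).

We apply this to the oscillator model of~\cite{SS}, whose Hamiltonian is
\be
H_{SE}=\sum_{i,j}K_{ij}\,a_i^\dagger a_j+\sum_{l,l'}L_{ll'}\,e_l^\dagger e_{l'}
+\sum_{i,l}\bigl(c_{il}\,a_i\,e_l^\dagger+\bar c_{il}\,a_i^\dagger e_l\bigr) \ ,
\label{bath}
\ee
with arbitrary Hermitian matrices $K$ and $L$ and arbitrary couplings $c_{il}$. The
bath modes $e_l$ start in a product of thermal states with occupations at most
$n_E$, uncorrelated with the system. Evolution for a given time defines an isometry
$V:{\cal H}_S\to{\cal H}_S\otimes{\cal H}_E$ and a channel $\Phi$. In the Heisenberg
picture $a\mapsto{\sf r}\,a+{\sf r}'e$, with matrices obeying
${\sf r}{\sf r}^\dagger+{\sf r}'{\sf r}'^\dagger=1$. We say that the loss is at most
$s<1$ if ${\sf r}^\dagger{\sf r}\geq1-s$. Let $\Gamma_0\subset\Gamma$ be a finite
set with $\|S_\gamma\|\leq g$ for $\gamma\in\Gamma_0$, and take
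\be
A=|\Gamma_0|^{-1/2}\sum_{\gamma\in\Gamma_0}
V\,G_\gamma\,\rho^{1/2}\,G_\gamma^\dagger\otimes|\gamma\rangle \ ,
\label{A}
\ee
where the orthonormal labels $|\gamma\rangle$ are counted as part of the
environment. For $q_\xi'$ we use
$(\bar\xi\cdot{\sf r}^{-1}a+{\rm h.c.})/\sqrt2$, which evolves into $q_\xi$ plus a
quadrature of the bath. In each term of (\ref{A}) the distribution of $Y_\xi$ is
then that of a sum of two independent centred Gaussian variables. The one from the
bath has variance at most $(n_E+\frac12)\,|\xi|^2s/(1-s)$, because
${\sf r}^{-1}{\sf r}'({\sf r}^{-1}{\sf r}')^\dagger=({\sf r}^\dagger{\sf r})^{-1}-1$.
The other is found from (\ref{gauss}) at $v=-\alpha$. Since
$\|S_\gamma^{-1}\|=\|S_\gamma\|$, its variance is at most
$g^2(2\nb+1-2c)\,|\xi|^2\leq g^2|\xi|^2/4\nb$. Hence (\ref{resolution}) holds with
all $T_m$ equal to the number $T\leq2\nb$ defined by
\be
\frac1T=\frac{g^2}{2\nb}+(2n_E+1)\,\frac s{1-s} \ .
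\label{T}
\ee

A decoder now follows by the standard decoupling argument~\cite{SW}. By
(\ref{gate}),
\be
A\Theta=|\Gamma_0|^{-1/2}\sum_{\gamma\in\Gamma_0}
V\,G_\gamma\,J_0\,u_\gamma^{-1}\otimes|\gamma\rangle \ .
\ee
Replacing $J_0$ by $J$ turns this operator into an isometry, and by (\ref{J}) it
changes it by at most $\varepsilon$ in norm. Apply the isometry to one half of a
maximally entangled state of two qudits. By (\ref{leak}), the joint state of the
other half and the environment is within
$\varepsilon+\varepsilon(2+\varepsilon)\leq4\varepsilon$ in trace norm of
$d^{-1}1\otimes\eta_0$. The square root fidelity of the two is therefore at least
$1-2\varepsilon$. Uhlmann's theorem provides a channel $\cal R$ from the system to
$\complex^d$ which restores the entangled state with fidelity at least
$1-4\varepsilon$. This fidelity is the average over $\Gamma_0$ of the entanglement
fidelities of ${\cal R}\circ\Phi\circ{\rm Ad}(G_\gamma Ju_\gamma^{-1})$, where
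${\rm Ad}(B)$ denotes the map $O\mapsto BOB^\dagger$. Each of them is thus at least
$1-4|\Gamma_0|\varepsilon$. The diamond distance of two channels on $\complex^d$ is
at most $d$ times the trace norm distance of their Choi states, and we conclude that
\be
\bigl\|{\cal R}\circ\Phi\circ{\rm Ad}(G_\gamma J)-{\rm Ad}(u_\gamma)\bigr\|_\diamond
\leq4d\,\sqrt{|\Gamma_0|\,\varepsilon}~~~\mbox{for all }\gamma\in\Gamma_0 \ ,
\label{main}
\ee
where $\varepsilon$ is given by (\ref{eps}) with $\mu=k\nu\,T^{1-1/k}$. This proves
(iii). The recovery ${\rm Ad}(J)\circ{\cal R}$ is the same whichever gate has been
applied. If it is performed after each of $\ell$ noisy gates, then the total error
is at most $\ell$ times (\ref{main}). It is therefore enough for $\nb$ and $1/s$ to
grow as $(\log\ell)^{k/(k-1)}$.

The simplest case is $\K=\rat(\zeta)$ and $d=2$. It encodes one qubit into two
oscillators, with $\Gamma\subset O(8,8;\zed)$ and $\nu=2\pi\,5^{-3/4}$. A phase
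shift of order ten and the squeezer (\ref{squeeze}) give a universal set of qubit
gates. The information acquired by the bath is bounded by
$\varepsilon=O\bigl(\sqrt T\,\e^{-\nu\sqrt T}\bigr)$, and so for $\nb$ of order
$1/s$ it vanishes to all orders in the loss.

For larger examples, let $\F_0$ be a real quadratic field whose discriminant
$\Delta_0$ is prime to five. Let $\F$ be $\F_0$ itself or any finite extension of it
which is unramified at all places, and hence totally real. The different of $\F$ is
generated by $\sqrt{\Delta_0}$. The discriminants of $\F$ and $\rat(\zeta)$ are
coprime, so the different of $\K=\F(\zeta)$ is the product of their differents. Our
assumptions on $\K$ then hold, with
\be
\delta=\frac{\bar\zeta-\zeta}{5\sqrt{\Delta_0}} \ , ~~
k=2\,[\F:\rat] \ , ~~ \nu=\frac{2\pi}{5^{3/4}\sqrt{\Delta_0}} \ .
\ee
By the Golod-Shafarevich theorem, a real quadratic field in which at least eight
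primes ramify has unramified extensions of arbitrarily large degree~\cite{GS}. Fix
such an $\F_0$. Then $k$ can be made arbitrarily large while $\nu$ stays constant, a
fact which has long been exploited for sphere packings and classical
codes~\cite{LT}. Take for $\Gamma_0$ the identity together with the generators
(\ref{gens}) and their inverses, so that $g=3$ and $|\Gamma_0|\leq3d$ for every $k$.
Choose $\nb$ and $s>0$, independently of $k$, such that (\ref{T}) gives
$T\geq(16d/\nu)^2$. Then $\mu\geq k\nu\sqrt T\geq16kd$. Using
$1+\mu\leq2\,\e^{\mu/4}$ and $N=2kd$, we find
\be
\varepsilon\leq4\,\exp\bigl(2kd\log4-\mu/4\bigr)\leq4\,\e^{-kd}\leq4\,\e^{-n} \ .
\ee
The middle bound is less than $\frac14$, and substitution in (\ref{main}) proves
(iv). We have made no attempt to optimize the threshold, and the value obtained in
this way is far too small to be of practical use.

The same argument covers erasures. Suppose that $f$ of the sites are handed to the
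environment, while the others are left untouched. We omit the erased sites from
$q_\xi'$. The state $G_\gamma\rho\,G_\gamma^\dagger$ is a product over the sites, so
their contributions to $Y_\xi$ are independent, and (\ref{resolution}) holds with
$T_m^{-1}=g^2(2\nb+1)$ on the erased sites and $T_m=2\nb/g^2$ on the rest. Thus
(\ref{main}) holds with $\mu$ of order $\nb^{(k-1-2f)/k}$. Any erasure of fewer than
half of the sites is corrected with an error smaller than every inverse power of
$\nb$, although the gates are transversal and universal. For $\F=\rat(\sqrt2)$ this
gives a qubit code on three sites which tolerates the loss of any one of them.

There are limits to what dualities can do. First, no ball of displacements is
corrected exactly, as it is by an ideal GKP code. The set $\alpha(\Lambda)$
accumulates at the origin, since $N>2n$, and the matrices (\ref{M}) are not scalars
for $\lambda\neq0$. Second, the recovery has been assumed to be perfect, and we have
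shown only that it exists. Statement (iv) is therefore a threshold for the code, and
it is not a theorem on fault tolerant circuits. Third, the number of oscillators
grows linearly with $d$, so that a large computation needs several blocks. We will
now show that a non-Gaussian operation is then unavoidable.

Consider the group of invertible matrices $u$ for which some Gaussian unitary $G$ on
two blocks satisfies $G\,(\Theta\otimes\Theta)=(\Theta\otimes\Theta)\,u$. On two
blocks the limit (\ref{readout}) is $\widetilde M(v_1)\otimes\widetilde M(v_2)$, and
it is again unchanged when the thermal state is conjugated by $G$. Since $G$ takes
displacement operators to displacement operators, $u$ is unitary and
$u^\dagger(M\otimes1)\,u$ is a product operator for every $M=M(\lambda)$. The
product operators form a closed set, so this remains true on the closure of the
group. Fix $\lambda\neq0$. As $M$ is not a scalar, there is an orthonormal basis in
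which $M_{11}$ and $M_{21}$ are both non-zero. Let $u_0$ apply a non-scalar unitary
$Z$ to the second qudit when the first is in the state $|1\rangle$. Then
$u_0^\dagger(M\otimes1)\,u_0$ has the blocks $M_{11}1$ and $M_{21}Z$, which are not
proportional, and so it is not a product. The group is therefore not dense up to
phases. But by (i) its closure contains all single qudit gates up to phases, and
these together with any entangling gate generate all two qudit
gates~\cite{BB}. Hence it contains no entangling gate. The proof that the group is
not dense used only the existence of a non-scalar limit (\ref{readout}) which is
independent of the shape of the damping, so it applies to every code with that
property.

The two kinds of flux thus play complementary roles. At rational flux the lattice
dualities of a GKP code entangle different blocks, but they generate only finitely
many gates. At the irrational fluxes found here they cannot entangle blocks, but
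they approximate every gate on a single block. In both cases the gates come from the
discrete group which was introduced in~\cite{SS} to connect the members of a family
of noiseless codes. It would be interesting to find an explicit circuit for the
recovery, and a way of transferring a qubit between the two kinds of code, since
together their Gaussian gates are universal for any number of qubits.

\end{document}
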